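\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\rsp}{rsp}
\DeclareMathOperator{\smf}{sf}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Fractional susceptibility via convexity]{Pre-threshold fractional susceptibility functions via convexity and truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sedro's theorem that, at a mixing Misiurewicz parameter, the response, frozen and semifreddo fractional susceptibility functions of index $0\le\eta<\frac12$ converge beyond the unit circle. It uses neither the spike expansion of the invariant density nor fractional Sobolev spaces, and it covers every mixing Collet--Eckmann parameter. For the response function the observable must be centered, and we show that this is necessary.
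\end{abstract}

\maketitle

\section{Introduction}

The model for this paper is the \emph{quadratic family}
\[
f_t(x)=t-x^2,\qquad 1<t<2,
\]
acting on $I_t=[-\beta_t,\beta_t]$, where $-\beta_t$ is the negative fixed point. Fix a parameter $t_0$ and write $f=f_{t_0}$, $I=I_{t_0}$ and $c_k=f^k(c)$, with $c$ the critical point. One calls $f$ \emph{Collet--Eckmann} if $|(f^k)'(c_1)|$ grows exponentially. This includes the \emph{Misiurewicz} maps, whose critical point is not recurrent and whose periodic orbits are repelling. A Collet--Eckmann map has a unique absolutely continuous invariant probability measure $d\mu=\rho\,dx$. We call $f$ \emph{mixing} if it is topologically mixing on $[c_2,c_1]$, which is then the support of $\mu$.

The measure $\mu$ depends on the parameter in an irregular way. Baladi, Benedicks and Schnellmann \cite{BBS} obtained, on suitable parameter sets, H\"older bounds of every exponent below $\frac12$, and showed that the exponent $\frac12$ cannot in general be exceeded. \emph{Fractional susceptibility functions} were introduced to study this threshold, by Aspenberg, Baladi, Lepp\"anen and Persson \cite{ABLP} in the model case of piecewise expanding maps, and by Baladi and Smania \cite{BS21} for the quadratic family. They are built on the two-sided Marchaud derivative
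\[
M^\eta[g](x)=\gamma_\eta\int_\R\frac{g(x+t)-g(x)}{|t|^{1+\eta}}\sgn(t)\,dt,
\qquad \gamma_\eta=\frac{\eta}{2\Gamma(1-\eta)}.
\]
Let $\L_t$ be the transfer operator of $f_t$, so that $\L_tv$ is the density of the image of $v\,dx$ under $f_t$. Densities are extended by zero to $\R$. For $\phi\in L^\infty(I)$ and a bounded measurable set of parameters $\Omega$, the \emph{response}, \emph{frozen} and \emph{semifreddo} functions are the formal series
\begin{align*}
\Psi^{\rsp}_\phi(\eta,z)&=-\sum_{j\ge0}z^j\int_I(\phi\circ f^j)\,M^\eta[\rho]\,dx,\\
\Psi^{\fr}_\phi(\eta,z)&=\gamma_\eta\sum_{j\ge0}z^j\int_I(\phi\circ f^j)\int_{\R}\frac{\L_{t_0+t}\rho-\rho}{|t|^{1+\eta}}\sgn(t)\,dt\,dx,\\
\Psi^{\smf}_\phi(\eta,z)&=\gamma_\eta\sum_{j\ge0}z^j\int_I(\phi\circ f^j)\int_{\Omega-t_0}\frac{\L_{t_0+t}\rho-\rho}{|t|^{1+\eta}}\sgn(t)\,dt\,dx.
\end{align*}
At $\eta=0$, each coefficient is understood as its limit when $\eta\downarrow0$.

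Baladi and Smania expected these series to have radius of convergence greater than one for $\eta<\frac12$; see \cite[Conjecture A]{BS21} and the remarks following it. Sedro \cite[Theorem 13]{Se} established this at mixing Misiurewicz parameters. He starts from Ruelle's expansion \cite{Ru} of $\rho$ into spikes along the postcritical orbit, and uses fractional integration to place the spikes in Sobolev spaces $H^s_p$. He then controls Marchaud derivatives and changes of variable on those spaces, and extends exponential mixing to them. The Sobolev regularity of $\rho$ was later extended to certain polynomially recurrent parameters in \cite[Proposition 2.5]{ABP}. We know of no other proof of Sedro's theorem.

We reprove it in Theorem \ref{thm:main}, for all mixing Collet--Eckmann maps, using only the $L^1$ norm and the total variation. We quote two classical facts. The first is the exponential mixing estimate from which \cite{Se} also starts. The second is the bound $\mu(E)\le K|E|^{1/2}$, which is much weaker than Ruelle's expansion and by itself gives no smoothness of $\rho$. The smoothness comes from the following observation: the $n$th image of Lebesgue measure has a density made of at most $n+1$ convex pieces, so cutting it off at height $H$ leaves a function of variation at most $4(n+1)H$. The three series are then handled by a single estimate.

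One point in the statement of \cite[Theorem 13]{Se} needs a correction. The response function generally has a simple pole at $z=1$ unless $\int\phi\,d\mu=0$. Theorem \ref{thm:main} identifies the polar part for every $\phi$, and Remark \ref{rem:pole} shows that it does occur.

The convexity we use goes back to Misiurewicz \cite{Mi}. Balancing an $L^1$ error against a stronger norm is the $K$-method of interpolation \cite[Chapter 3]{BL}, and a similar balance appears in \cite[Lemma 14]{Se}. The factorization \eqref{eq:factor} is taken from \cite{Se}.

\begin{remark}\label{rem:setting}
We work in the general setting of \cite[Remark 1]{Se}. Thus $f=f_{t_0}\colon I\to I$ is a real-analytic unimodal map of a compact interval, with negative Schwarzian derivative. As usual, $f''(c)<0$, and both endpoints of $I$ are sent to the left one, which is repelling. For $t$ in a compact interval $T\ni0$,
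\[
f_{t_0+t}=f+tX\circ f,
\]
with $X$ real-analytic. For $t\in\R$ we put $f_{t_0+t}=f_{t_0+\tau(t)}$, where $\tau(t)$ is the point of $T$ nearest to $t$. The interval $T$ is such that
\begin{equation}\label{eq:family}
1+tX'>0\ \text{ on } f(I),\qquad f_{t_0+t}(\supp\mu)\subset I\qquad(t\in T).
\end{equation}
Both conditions are also used in \cite[Section 4]{Se}, the second in the form $\int_I(\L_{t_0+t}\rho-\rho)\,dx=0$. They are automatic if all the $f_{t_0+t}$ are unimodal self-maps of $I$, since a zero of $1+tX'$ would create an additional or a degenerate critical point. For the quadratic family, $X\equiv1$ and \eqref{eq:family} just says that $[c_2,c_1]+T\subset I$.
\end{remark}

\section{Preliminaries}

From now on $f$ is a mixing Collet--Eckmann map as in Remark \ref{rem:setting}, and $\L=\L_{t_0}$. We write $|E|$ for Lebesgue measure, $\|\cdot\|_1$ for the norm of $L^1(\R)$, and $\var$ for total variation on $\R$. Let $BV$ be the space of compactly supported functions of finite variation. For $u\in BV$, both $\sup|u|$ and $\var(\one_Iu)$ are at most $\var u$. Constants $C$ may change from line to line, but do not depend on $t$, $j$, $n$, $\delta$ or $u$.

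Here are the two results we quote.

\begin{theorem}[Keller--Nowicki {\cite[Theorem 1.1]{KN}}]\label{thm:KN}
There are $C>0$ and $0<\kappa<1$ such that, for all $u\in BV$ supported in $I$ and all $n\ge0$,
\[
\Big\|\L^nu-\rho\int_Iu\,dx\Big\|_1\le C\kappa^n\var u.
\]
\end{theorem}

In \cite{Se} this estimate is drawn from \cite[Propositions 4.10 and 4.11]{BS12}, for $C^1$ functions supported in $I$. The two versions are equivalent, because $u$ is an $L^1$ limit of such functions with no larger variation.

\begin{theorem}[Nowicki--van Strien \cite{NvS}]\label{thm:NvS}
There is $K>0$ such that $\mu(E)\le K|E|^{1/2}$ for every measurable set $E\subset I$.
\end{theorem}

Next we describe the perturbations. Only the values of $X$ on $f(I)$ matter. Multiplying $X'$ by a smooth cutoff with values in $[0,1]$, equal to one on $f(I)$ and supported close to it, we may assume that $X$ is smooth on $\R$, that $X'$ has compact support, and that $\inf_{T\times\R}(1+tX')>0$. Let $(h_t)_{t\in\R}$ be either of the two families of diffeomorphisms of $\R$
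\[
\text{(a)}\quad h_t(x)=x+\tau(t)X(x),\qquad\qquad\text{(b)}\quad h_t(x)=x+t.
\]
In both cases
\begin{equation}\label{eq:h}
\sup|h_t-\id|+\|h_t'-1\|_1\le C|t|,\qquad \sup(1/h_t')+\var(1/h_t')\le C.
\end{equation}
The transfer operator $P_tv=(v/h_t')\circ h_t^{-1}$ of $h_t$ is an isometry of $L^1(\R)$. In case (a) we have $f_{t_0+t}=h_t\circ f$, so
\begin{equation}\label{eq:factor}
\L_{t_0+t}\rho=P_t\L\rho=P_t\rho.
\end{equation}
The following bounds are standard (compare \cite{Ke}).

\begin{lemma}\label{lem:BV}
For all $u\in BV$ and $t\in\R$,
\[
\var(P_tu)\le C\var u,\qquad \|P_tu-u\|_1\le C|t|\var u.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\var(P_tu)=\var(u/h_t')$ and \eqref{eq:h}. For the second, a change of variable gives
\[
\|P_tu-u\|_1=\|u-(u\circ h_t)h_t'\|_1\le\|u-u\circ h_t\|_1+\|h_t'-1\|_1\sup|u|.
\]
Let $r=\sup|h_t-\id|$ and let $V(x)$ be the variation of $u$ on $(-\infty,x]$. Then $|u(x)-u(h_t(x))|\le V(x+r)-V(x-r)$, and the right side has integral $2r\var u$. We conclude by \eqref{eq:h}.
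\end{proof}

\section{Approximation of the invariant density at Collet--Eckmann parameters}

All we need to know about the regularity of $\rho$ is the following.

\begin{theorem}\label{thm:approx}
Let $0<\alpha<\frac12$. There is $C>0$ such that, for every $0<\delta\le1$, some $u\in BV$ satisfies
\[
\|\rho-u\|_1+\delta\var u\le C\delta^\alpha.
\]
\end{theorem}

We obtain $u$ by truncating one of the densities $\rho_n=\L^n\one_I/|I|$, $n\ge1$.

\begin{lemma}\label{lem:convex}
The function $\rho_n$ is convex on each of the at most $n+1$ components of $I\setminus(\partial I\cup\{c_1,\dots,c_n\})$.
\end{lemma}

\begin{proof}
Let $J$ be a component. The image under $f^n$ of a maximal interval of monotonicity has its endpoints in $\partial I\cup\{c_1,\dots,c_n\}$, so it contains $J$ or is disjoint from it. Hence $\L^n\one_I=\sum_g|g'|$ on $J$, where $g$ runs over finitely many inverse branches of $f^n$, each smooth on all of $J$. By the chain rule for the Schwarzian derivative $S$, we have $S(f^n)<0$ and therefore
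\[
Sg=\frac{g'''}{g'}-\frac32\Big(\frac{g''}{g'}\Big)^2>0.
\]
Thus $g'''$ has the sign of $g'$, and $|g'|$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Given $n\ge1$ and $H>0$, let $u=\min(\rho_n,H)$ on the components in Lemma \ref{lem:convex}, and $u=0$ elsewhere. On each component, $u$ takes values in $[0,H]$ and has at most two monotone pieces. Counting the jumps at the two ends as well, we get
\[
\var u\le4(n+1)H.
\]
Theorem \ref{thm:NvS}, applied to $E=\{\rho>H\}$, gives
\[
\|\rho-\min(\rho,H)\|_1=\mu(E)-H|E|\le K|E|^{1/2}-H|E|\le\frac{K^2}{4H}.
\]
Since $s\mapsto\min(s,H)$ is $1$-Lipschitz, Theorem \ref{thm:KN} gives
\[
\|\min(\rho,H)-u\|_1\le\|\rho-\rho_n\|_1\le C\kappa^n.
\]
Take $H=\delta^{-1/2}$ and the least $n\ge1$ with $\kappa^n\le\delta$. Then
\[
\|\rho-u\|_1+\delta\var u\le C(1+|\log\delta|)\,\delta^{1/2}\le C\delta^\alpha.\qedhere
\]
\end{proof}

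\section{Holomorphy of the fractional susceptibility functions}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $f$ be a mixing Collet--Eckmann map as in Remark \ref{rem:setting}, for instance a mixing Misiurewicz map. Let $\phi\in L^\infty(I)$ and $0\le\eta<\frac12$, and put $\theta=\kappa^{1/2-\eta}<1$. Then the three susceptibility functions are well defined, and the power series of
\[
\Psi^{\fr}_\phi(\eta,z),\qquad\Psi^{\smf}_\phi(\eta,z),\qquad
\Psi^{\rsp}_\phi(\eta,z)+\frac{1}{1-z}\int\phi\,d\mu\int_IM^\eta[\rho]\,dx
\]
converge in the disk $|z|<\theta^{-1}$. In particular, $\Psi^{\rsp}_\phi(\eta,\cdot)$ is holomorphic in this disk when $\int\phi\,d\mu=0$.
\end{theorem}

For $v\in L^1(\R)$ and $j\ge0$, set
\[
Q_jv=\L^j(\one_Iv)-\rho\int_Iv\,dx.
\]
Then $\|Q_jv\|_1\le2\|v\|_1$. If $v\in BV$, we also have $\|Q_jv\|_1\le C\kappa^j\var v$, by Theorem \ref{thm:KN}.

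\begin{lemma}\label{lem:key}
Let $0<\alpha<\frac12$. In both cases \textup{(a)} and \textup{(b)}, for all $t\in\R$ and $j\ge0$,
\[
\|P_t\rho-\rho\|_1\le C\min(|t|,1)^\alpha,\qquad
\|Q_j(P_t\rho-\rho)\|_1\le C\min(|t|,\kappa^j)^\alpha.
\]
\end{lemma}

\begin{proof}
We may assume $t\ne0$. The first bound is trivial if $|t|>1$. Otherwise take $u$ from Theorem \ref{thm:approx} with $\delta=|t|$. By Lemma \ref{lem:BV},
\[
\|P_t\rho-\rho\|_1\le2\|\rho-u\|_1+C|t|\var u\le C|t|^\alpha.
\]
For the second bound, take $u$ from Theorem \ref{thm:approx} with $\delta=\min(|t|,\kappa^j)$. By Lemma \ref{lem:BV} and the two bounds on $Q_j$, the norm $\|Q_j(P_tu-u)\|_1$ is at most $C|t|\var u$, and also at most $C\kappa^j\var u$. Hence
\[
\|Q_j(P_t\rho-\rho)\|_1\le4\|\rho-u\|_1+C\delta\var u\le C\delta^\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $0<\eta<\alpha<\frac12$. Each of the three series has the form $\sum_jz^j\int_I(\phi\circ f^j)\psi\,dx$, with
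\begin{equation}\label{eq:psi}
\psi=\gamma_\eta\int_A\frac{P_t\rho-\rho}{|t|^{1+\eta}}\sgn(t)\,dt.
\end{equation}
Indeed, by \eqref{eq:factor}, the frozen and semifreddo functions correspond to case (a), with $A=\R$ and $A=\Omega-t_0$ respectively. The response function corresponds to case (b) with $A=\R$, where $\psi=-M^\eta[\rho]$.

For $r>0$, splitting the integral at $|t|=r$ gives
\begin{equation}\label{eq:int}
\gamma_\eta\int_\R\frac{\min(|t|,r)^\alpha}{|t|^{1+\eta}}\,dt=\frac{\alpha\,r^{\alpha-\eta}}{(\alpha-\eta)\Gamma(1-\eta)}.
\end{equation}
With $r=1$, the first bound of Lemma \ref{lem:key} shows that the integrand in \eqref{eq:psi} is integrable in $(t,x)$. So $\psi$ is defined almost everywhere and belongs to $L^1(\R)$, all coefficients are well defined, and Fubini's theorem applies. With $r=\kappa^j$, the second bound of Lemma \ref{lem:key} yields
\begin{equation}\label{eq:coef}
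\begin{aligned}
\Big|\int_I(\phi\circ f^j)\psi\,dx-\int\phi\,d\mu\int_I\psi\,dx\Big|
&=\Big|\int_I\phi\,Q_j\psi\,dx\Big|\\
&\le\frac{C\|\phi\|_{L^\infty}}{\alpha-\eta}\,\kappa^{(\alpha-\eta)j},
\end{aligned}
\end{equation}
with $C$ independent of $\eta$. In case (a), \eqref{eq:family} and \eqref{eq:factor} show that $P_t\rho$ is a probability density on $I$, so $\int_I\psi\,dx=0$. In case (b), $\int_I\psi\,dx=-\int_IM^\eta[\rho]\,dx$. The three series in the statement therefore converge for $|z|<\kappa^{-(\alpha-\eta)}$, and we let $\alpha\uparrow\frac12$.

For $\eta=0$ it suffices to check that $\one_I\psi$ converges in $L^1$ as $\eta\downarrow0$, since \eqref{eq:coef} then passes to the limit. Fix $R>|I|$ so that $[-R,R]$ contains $T$ and $\Omega-t_0$. The part of \eqref{eq:psi} with $|t|\le R$ tends to zero, by Lemma \ref{lem:key} and because $\gamma_\eta\to0$. On each of the two remaining half-lines, $\one_A(t)\one_I(P_t\rho-\rho)$ does not depend on $t$, and $\gamma_\eta\int_R^\infty t^{-1-\eta}dt\to\frac12$.
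\end{proof}

\begin{remark}
In terms of the mixing rate $\kappa$, the value $\theta=\kappa^{(1-2\eta)/2}$ improves on the limiting value $\kappa^{(1-2\eta)/(5-2\eta)}$ of \cite[Remark 15]{Se}.
\end{remark}

\begin{remark}\label{rem:pole}
The polar term in Theorem \ref{thm:main} cannot be omitted. Write $I=[a,b]$. In case (b), $\int_I(P_t\rho-\rho)\,dx=-\mu\{y:y+t\notin I\}$, so Fubini's theorem gives
\[
\int_IM^\eta[\rho]\,dx=\frac1{2\Gamma(1-\eta)}\int\big((b-y)^{-\eta}-(y-a)^{-\eta}\big)\,d\mu(y).
\]
For the quadratic family, $\supp\mu=[t_0-t_0^2,t_0]$ lies in the interior of $I$, and it is closer to $b$ than to $a=-b$, because $t_0<2$. The integral on the right is thus an entire function of $\eta$ which is positive for large real $\eta$. It has only finitely many zeros in $[0,\frac12]$. For every other $\eta<\frac12$, the function $\Psi^{\rsp}_\phi(\eta,\cdot)$ has a pole at $z=1$ whenever $\int\phi\,d\mu\neq0$. (For $\phi\equiv1$ this is visible directly, as all the coefficients are equal.) The assertion about $\Psi^{\rsp}_\phi$ in \cite[Theorem 13]{Se} should therefore be read for centered observables.
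\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{ABLP} M.~Aspenberg, V.~Baladi, J.~Lepp\"anen and T.~Persson, \emph{On the fractional susceptibility function of piecewise expanding maps}, Discrete Contin. Dyn. Syst. \textbf{42} (2022); arXiv:1910.00369.

\bibitem{ABP} M.~Aspenberg, V.~Baladi and T.~Persson, \emph{A parameter ASIP for the quadratic family}, arXiv:2212.12202.

\bibitem{BBS} V.~Baladi, M.~Benedicks and D.~Schnellmann, \emph{Whitney--H\"older continuity of the SRB measure for transversal families of smooth unimodal maps}, Invent. Math. \textbf{201} (2015), 773--844.

\bibitem{BS12} V.~Baladi and D.~Smania, \emph{Linear response for smooth deformations of generic nonuniformly hyperbolic unimodal maps}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 861--926.

\bibitem{BS21} V.~Baladi and D.~Smania, \emph{Fractional susceptibility functions for the quadratic family: Misiurewicz--Thurston parameters}, Comm. Math. Phys. \textbf{385} (2021); arXiv:2008.01654.

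\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{Ke} G.~Keller, \emph{Stochastic stability in some chaotic dynamical systems}, Monatsh. Math. \textbf{94} (1982), 313--333.

\bibitem{KN} G.~Keller and T.~Nowicki, \emph{Spectral theory, zeta functions and the distribution of periodic points for Collet--Eckmann maps}, Comm. Math. Phys. \textbf{149} (1992), 31--69.

\bibitem{Mi} M.~Misiurewicz, \emph{Absolutely continuous measures for certain maps of an interval}, Publ. Math. IH\'ES \textbf{53} (1981), 17--51.

\bibitem{NvS} T.~Nowicki and S.~van Strien, \emph{Invariant measures exist under a summability condition for unimodal maps}, Invent. Math. \textbf{105} (1991), 123--136.

\bibitem{Ru} D.~Ruelle, \emph{Structure and $f$-dependence of the a.c.i.m. for a unimodal map $f$ of Misiurewicz type}, Comm. Math. Phys. \textbf{287} (2009), 1039--1070.

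\bibitem{Se} J.~Sedro, \emph{Pre-threshold fractional susceptibility functions at Misiurewicz parameters}, Nonlinearity \textbf{34} (2021); arXiv:2011.13648. Statements are cited from the arXiv version.

\end{thebibliography}
\end{document}
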